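\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\wgt}{\operatorname{wgt}}
\newcommand{\Mwgt}{\operatorname{Mwgt}}
\newcommand{\cupl}{\operatorname{cup}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\title{Lusternik-Schnirelmann category of $\Spin(n)$ over complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
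\begin{document}

\begin{abstract}
Let $G$ be $\Spin(n)$ or $\SO(n)$, and let $\cat(G;MU)$ be its Lusternik-Schnirelmann category with coefficients in complex cobordism. This is the least category of a map of degree one from a closed stably complex manifold to $G$. We show that
$\frac12 n\log_2n-3n\le\cat(G;MU)\le 5n\log_2n+7n$
for all $n\ge3$. The upper bound combines the bar spectral sequence with an argument of Brian\c{c}on--Skoda type on a toric blow-up which orders the roots of the $2$-series. As a consequence, the module weight $\Mwgt(G;h)$ of Iwase and Kono is $O(n\log n)$ for every complex oriented theory $h$, for real $K$-theory, and for every $E(k)$-local theory. Thus none of these theories, even with all its unstable operations, improves the order of growth of the mod $2$ cup-length.
\end{abstract}
\maketitle

\section*{Introduction}

A space $X$ has Lusternik-Schnirelmann (L-S) category $\cat(X)\le k$ if it is the union of $k+1$ open sets whose inclusions are null-homotopic. The category of a map is defined in the same way. The first of Ganea's problems \cite{Ganea} asks for the category of familiar manifolds, among them the Lie groups. Singhof \cite{Singhof} proved $\cat(\mathbf{SU}(n))=n-1$. The groups $\Spin(n)$ and $\SO(n)$ have been treated one at a time; see \cite{IMN1,IMN2,IK} for $n\le9$. For large $n$, the mod $2$ cup-length $\cupl(-;\F_2)$ is a lower bound of order $n\log n$, and the dimension is an upper bound of order $n^2$.

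Let $e_k\colon P^k(\Omega X)\to X$ be the $k$-th Ganea fibration, whose source is the $k$-th projective space of $\Omega X$. It has a section if and only if $\cat(X)\le k$. This leads to the following lower bounds.

\begin{defn}[\cite{Rudyak,Strom,IK}]
Let $h$ be a cohomology theory.
\begin{enumerate}
\item The category weight $\wgt(X;h)$ is the least $k$ for which $e_k^*\colon h^*(X)\to h^*(P^k(\Omega X))$ is injective.
\item The module weight $\Mwgt(X;h)$ is the least $k$ for which $e_k^*$ has a left inverse homomorphism commuting with all unstable operations of $h$.
\end{enumerate}
\end{defn}

For multiplicative $h$ we have
\[
\cupl(X;h)\le\wgt(X;h)\le\Mwgt(X;h)\le\cat(X).
\]
Iwase and Kono \cite{IK} found that $\wgt(\Spin(9);\F_2)=6$, whereas $\Mwgt(\Spin(9);\F_2)=\cat(\Spin(9))=8$. One would like to know how large these bounds can be for general $n$ when $h$ is a richer theory. To treat many theories at once, we stabilise the Ganea fibration fibrewise.

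Let $X$ be connected and based. Let $\Pi$ be the local system of spectra on $X$ whose value at $x$ is $\Sigma^\infty_+$ of the space of paths from the base point to $x$. Let $S$ be the constant system of sphere spectra, and let $\theta\colon S\to J$ be the cofibre of $\Pi\to S$. The map $e_k$ is the fibrewise join of $k+1$ copies of the path fibration. Hence its fibrewise suspension spectrum $\Pi_k$ lies in a cofibre sequence
\begin{equation}\label{eq:ganea}
\Pi_k\longrightarrow S\xrightarrow{\ \theta^{k+1}\ }J^{k+1},
\end{equation}
where the powers are fibrewise smash powers.

\begin{defn}
$\cat(X;MU)$ is the least $k\ge0$ for which $MU\wedge\theta^{k+1}$ is null as a map of local systems of $MU$-modules.
\end{defn}

\begin{rem}
This is the $MU$-version of the $Q$-category of Scheerer, Stanley and Tanr\'e \cite{SST}. A section of $e_k$ splits \eqref{eq:ganea}, so $\cat(X;MU)\le\cat(X)$.
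\end{rem}

\section{Main results}

A spectrum is called \emph{$MU$-nilpotent} if it lies in the thick subcategory generated by the spectra $MU\wedge Y$. Examples are complex oriented ring spectra and their modules, spectra with finitely many non-zero homotopy groups, and $KO$. By the theorem of Hopkins and Ravenel \cite[Chapter 8]{Ravenel}, every $E(k)$-local spectrum is also an example. Our first statement explains what $\cat(X;MU)$ controls.

\begin{thm}\label{thm:general}
Let $X$ be a connected finite complex, and put $K=\cat(X;MU)$.
\begin{enumerate}
\item For each $MU$-nilpotent $h$ there is an integer $q$, depending only on $h$, such that
\[
\wgt(X;h)\le q(K+1)-1,\qquad \Mwgt(X;h)\le 2q(K+1)-1.
\]
If $h$ is a complex oriented ring spectrum, or a module over one, we may take $q=1$.
\item If $X$ is a closed stably complex manifold, then $K$ is the least category of a map of degree one from a closed stably complex manifold to $X$.
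\end{enumerate}
\end{thm}

The main theorem determines the order of growth of this invariant.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $G$ be $\Spin(n)$ or $\SO(n)$. Then
\[
\tfrac12n\log_2n-3n\ \le\ \cupl(G;\F_2)\ \le\ \cat(G;MU)\ \le\ 5n\log_2n+7n .
\]
\end{thm}

The lower bound is classical. We know of no earlier subquadratic upper bound for $\cat(G;MU)$, or even for $\cupl(G;MU)$. The two theorems have the following consequence.

\begin{thm}\label{thm:weights}
Let $G$ be $\Spin(n)$ or $\SO(n)$.
\begin{enumerate}
\item $\Mwgt(G;h)\le10n\log_2n+15n$ for every complex oriented $h$. Hence the maximum of $\Mwgt(G;h)$ over all such $h$ has order exactly $n\log n$.
\item $\Mwgt(G;h)=O(n\log n)$ for each fixed $MU$-nilpotent $h$.
\item There is a map of degree one from a closed stably complex manifold to $G$ whose category is at most $5n\log_2n+7n$.
\end{enumerate}
\end{thm}

\begin{rem}
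We do not determine the order of growth of $\cat(G)$ itself, and Theorem \ref{thm:main} is not an upper bound for it. What the results show is that a lower bound of order greater than $n\log n$, if one exists, cannot come from the weights of any fixed $MU$-nilpotent theory.
\end{rem}

Here is the idea of the proof. The bar spectral sequence of $\SO(n)$ is controlled by certain classes $y_j\in MU^{2j}(\SO(n))$. A power of $y_1$ of exponent $O(n)$ is divisible by $2$, and $y_1$ is annihilated by $2^{O(n)}$. These two facts give only a quadratic bound. We show that a power of $y_j$ of exponent $O(n/j)$ \emph{vanishes} after a base change under which the roots of the $2$-series become totally ordered by divisibility. Such a base change is provided by a toric blow-up of dimension about $\log_2n$. Descent from the blow-up then costs $O(n)$ for each member of an affine cover.

The descent is modelled on the proof of the Brian\c{c}on--Skoda theorem by blowing up \cite{LT}, in particular on its derived form in \cite{MMRS}, and it uses descendable algebras in the sense of \cite{Mathew}. Cutting down a resolution by a system of parameters is an idea of Benson and Carlson \cite{BC}; see also \cite{ABIM}. Classes like the $y_j$ occur in work on algebraic cobordism and Morava $K$-theory of orthogonal groups \cite{GLPS,PWZ}. We derive the relations that we need directly.

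\section{Proof of Theorem \ref{thm:general}}\label{sect:general}

We regard $h$ as a constant local system. Say that $k$ is \emph{good} for $h$ if
\[
(N\wedge\theta^k)^*\colon[N\wedge J^k,\Sigma^*h]\longrightarrow[N,\Sigma^*h]
\]
is zero for every local system $N$. A map into $MU\wedge Y$ extends to an $MU$-linear map, so $K+1$ is good for $MU\wedge Y$. Goodness passes to retracts. This covers complex oriented ring spectra and their modules, since such an $h$ is a retract of $MU\wedge h$.

Suppose that $h'\to h\to h''$ is a cofibre sequence, and that $k'$ and $k''$ are good for $h'$ and $h''$. A map $N\wedge J^{k'+k''}\to h$ lifts to $h'$ after composition with $\theta^{k''}$, and then vanishes after composition with $\theta^{k'}$. So $k'+k''$ is good for $h$. Therefore each $MU$-nilpotent $h$ has an integer $q$, independent of $X$, such that $q(K+1)$ is good for $h$.

Let $k+1$ be good for $h$. By \eqref{eq:ganea}, there is an exact sequence
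\[
0\to h^*(X)\xrightarrow{\ e_k^*\ }h^*(P^k(\Omega X))\to[\Sigma^{-1}J^{k+1},\Sigma^*h].
\]
Thus $\wgt(X;h)\le k$. There is a similar sequence for $2k+1$, and restriction to $P^k(\Omega X)$ induces zero between the right-hand terms. Hence the restriction homomorphism
\[
h^*(P^{2k+1}(\Omega X))\longrightarrow h^*(P^k(\Omega X))
\]
takes values in $e_k^*h^*(X)\cong h^*(X)$. It is then a left inverse of $e_{2k+1}^*$. It commutes with all operations, because it and the injection $e_k^*$ are induced by maps of spaces. This proves (1).

For (2), let $d=\dim X$. Poincar\'e duality gives an isomorphism $[MU,N]_{MU}\cong\pi_d\colim_XN$, natural in the local system $N$ of $MU$-modules. So $MU\wedge\Pi_k\to MU$ has a section if and only if the fundamental class $[X]$ lifts to $MU_d(P^k(\Omega X))$. Every class of degree one is the cap product of $[X]$ with a unit of $MU^0(X)$. Hence $[X]$ lifts if and only if some class of degree one lifts. Finally, a map to $X$ has category at most $k$ if and only if it lifts through $e_k$. This completes the proof of Theorem \ref{thm:general}.

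\section{Relations in $MU^*(\SO(n))$}\label{sect:relations}

From now on we fix $n\ge3$ and put
\[
G=\SO(n),\quad m=\lfloor(n-1)/2\rfloor,\quad r=\lfloor n/2\rfloor,\quad L=MU^*,\quad M=MU^{\mathrm{even}}(G).
\]
Thus $G\subset\SO(2m+2)$, and $M$ is a commutative $L$-algebra. Write the $2$-series of the universal formal group law as
\[
[2](t)=tf(t),\qquad f(t)=\sum_{i\ge0}c_it^i,\qquad c_0=2.
\]
We use the following standard facts \cite{MT}. First,
\begin{equation}\label{eq:cohomology}
H^*(G;\F_2)=\bigotimes_{j\text{ odd},\ j<n}\F_2[x_j]/(x_j^{a_j}),\qquad \deg x_j=j,
\end{equation}
where $a_j$ is the least power of $2$ with $ja_j\ge n$. Next, let $V$ be the tautological complex bundle of rank $m+1$ on $\Gamma=\SO(2m+2)/\mathbf U(m+1)$. Then $H^*(\Gamma;\Z)$ is torsion-free and is generated by the classes $c_j(V)/2$, $1\le j\le m$. The image of $H^*(\Gamma;\F_2)$ in $H^*(\SO(2m+2);\F_2)$ is the subalgebra of squares.

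\begin{prop}\label{prop:relations}
There are classes $y_j\in MU^{2j}(G)$ for $j\ge1$, with $y_j=0$ for $j>m$, which have the following properties.
\begin{enumerate}
\item $\sum_{i\ge0}c_iy_{i+j}=0$ for every $j\ge1$.
\item $\sum_{a+b=2j}y_ay_b$ lies in the ideal of $M$ generated by the $y_i$ with $i\ge2j$.
\item For odd $j\le m$, the mod $2$ reduction of $y_j$ is $x_j^2$ plus a sum of products of at least two squares of positive degree.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $\Lambda=MU^*(\Gamma)$ is free of finite rank over $L$. Let $\xi$ be the universal complex line bundle, with Euler class $t$, and put
\[
a(t)=t^{-m-1}e(V\otimes\xi)\in\Lambda((t)).
\]
The real bundle underlying $V$ is trivial. Over $\Gamma\times\mathbb RP^\infty$ the bundle $\xi$ is the complexification of a real line bundle, so there $V\otimes\xi$ and $(m+1)\xi$ are isomorphic as real bundles. Two Thom classes of a real bundle differ by a unit. Hence $e(V\otimes\xi)$ is a multiple of $t^{m+1}$ in $MU^*(\Gamma\times\mathbb RP^\infty)=\Lambda[[t]]/(tf)$. We may therefore write
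\begin{equation}\label{eq:a}
a=w+fy,\qquad w\in\Lambda[[t]],\qquad y=\sum_{j=1}^my_jt^{-j}.
\end{equation}
We use the same names for the pull-backs of the $y_j$ to $G$.

In ordinary cohomology $f=2$, so that $y_j$ becomes $c_j(V)/2$. These classes generate $H^*(\Gamma;\F_2)$, and (3) follows. On $G$ the complex bundle $V$ is trivial, so $a=1$ and $fy$ is a power series. This is (1).

To prove (2), we first work over $\Lambda$. Write $\equiv$ for congruence modulo $\Lambda[[t]]$. Since $\Lambda$ is torsion-free and $f(0)=2$, the relation $fb\equiv0$ implies $b\equiv0$. Let a bar denote the substitution of $\bar t=[-1](t)$ for $t$. As a real bundle, $V\otimes(\xi\oplus\bar\xi)$ is $V\otimes_{\mathbb R}\xi\cong(2m+2)\xi$. So $a\bar a\equiv0$, and \eqref{eq:a} gives
\begin{equation}\label{eq:norm}
f\bar f\,y\bar y+\bar wfy+w\bar f\bar y\equiv0 .
\end{equation}
Now $\bar t$ is congruent to $t$ modulo $[2](t)$. Hence $\bar t/t$ is a unit congruent to $1$ modulo $f$, and $\bar w-w$ is divisible by $f$. Since $[2](\bar t)=[-1]([2](t))$, we also have $\bar f=\kappa f$, where $\kappa$ is a unit congruent to $-1$ modulo $f$.

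Put $\mathcal N=\sum_jy_jt^{-j}\Lambda[[t]]$. The last remarks show that
\[
\bar y-y\in f\mathcal N,\qquad \bar wy+\kappa w\bar y\in f\mathcal N .
\]
Cancelling $f$ twice in \eqref{eq:norm}, we obtain $y\bar y\in\mathcal N+\Lambda[[t]]$. Therefore
\[
y^2\in\mathcal N+fy\,\mathcal N+\Lambda[[t]].
\]
On $G$, where $fy$ is a power series, this says that $y^2\in\sum_jy_jt^{-j}M[[t]]+M[[t]]$. The coefficient of $t^{-2j}$ gives (2).
\end{proof}

For odd $j\le m$, let $N_j$ be the least power of $2$ with $jN_j>m$, and put
\[
z_j=y_j^{2N_j}.
\]
Let $\mathfrak a\subset M$ be the ideal generated by all products
\begin{equation}\label{eq:product}
(2y_{j_1})(2y_{j_2})\cdots(2y_{j_k}),\qquad j_1+\dots+j_k>m .
\end{equation}

\begin{lem}\label{lem:frobenius}
$z_j\in\mathfrak a$ for every odd $j\le m$.
\end{lem}

\begin{proof}
Let $\mathfrak f_d$ be the ideal generated by the elements $2^{k-1}y_{j_1}\cdots y_{j_k}$ with $k\ge1$ and $j_1+\dots+j_k\ge d$. Then $2\mathfrak f_d\mathfrak f_{d'}\subset\mathfrak f_{d+d'}$, and $y_j^2\in\mathfrak f_{2j}$ by Proposition \ref{prop:relations}(2). The square of a generator of $\mathfrak f_d$ is $y_{j_1}^2\prod_{i\ge2}(2y_{j_i})^2$, which lies in $\mathfrak f_{2d}$. The cross terms in the square of a sum lie in $2\mathfrak f_d^2$. So the square of any element of $\mathfrak f_d$ lies in $\mathfrak f_{2d}$.

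It follows that $b=y_j^{N_j}$ lies in $\mathfrak f_{m+1}$. The generators of this ideal with $k=1$ are zero, so $b=2b'$ for some $b'\in M$. Hence $z_j=b'\cdot2b\in2\mathfrak f_{m+1}=\mathfrak a$.
\end{proof}

\section{Roots of the $2$-series}\label{sect:roots}

Put $g=\lfloor\log_2m\rfloor$, and let $v_\ell=c_{2^\ell-1}$ for $0\le\ell\le g$. Over an $\F_2$-algebra, the first non-zero term of a $2$-series has degree a power of $2$. Hence
\begin{equation}\label{eq:lazard}
c_i\in(v_\ell\mid 2^\ell-1\le i)\qquad\text{for }i<m.
\end{equation}
We replace $f$ by the monic polynomial
\[
\hat f(t)=\sum_{i<m}c_it^i+t^m .
\]

Put $D=m!$, and let $\Z[u]=\Z[u_0,\dots,u_g]$. Consider the Laurent monomials $\mu=\mu_+/\mu_-$ in the $u_\ell$ whose exponents have absolute value at most $(m+1)D$; here $\mu_+$ and $\mu_-$ are coprime monomials. Let $T$ be the normalised blow-up of $\Spec\Z[u]$ along the product of the ideals $(\mu_+,\mu_-)$.

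For a weight vector $\lambda\in\mathbb R^{g+1}$, write $\lambda(\mu)$ for the weight of $\mu$. Then $T$ is the toric scheme of the fan obtained by cutting the orthant $\mathbb R_{\ge0}^{g+1}$ along the hyperplanes $\lambda(\mu)=0$. Let $T'\subset T\times\Spec L$ be the closed subscheme defined by the equations $u_\ell^D=v_\ell$.

\begin{prop}\label{prop:local}
For every local ring $\cO$ of $T'$, the ideal $\mathfrak a$ maps to zero in $M\otimes_L\cO$.
\end{prop}

We need a form of the theory of the Newton polygon over local rings.

\begin{lem}\label{lem:newton}
Let $(\cO,\mathfrak m)$ be a local ring. Let $\rho_1,\dots,\rho_d\in\cO$ satisfy $\rho_i=q_i\rho_{i+1}$ for $i<d$, where each $q_i$ equals $1$ or lies in $\mathfrak m$. Let
\[
p(t)=\sum_{i=0}^db_i\,\rho_{i+1}\cdots\rho_d\,t^i,
\]
where $b_d=1$, $b_0$ is a unit, and $b_i$ is a unit whenever $q_i\in\mathfrak m$. Then, over a faithfully flat local extension of $\cO$, we have $p=\prod_i(t-\varepsilon_i\rho_i)$ with units $\varepsilon_i$.
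\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By homogeneity it suffices to treat the polynomial in which $\rho_i$ is replaced by $q_i\cdots q_{d-1}$. So assume $\rho_d=1$.

Let $i<d$ be the largest index such that $i=0$ or $q_i\in\mathfrak m$. The coefficient of $t^i$ is then a unit, so the reduction of $p$ has an irreducible factor different from $t$. Localise $\cO[t]/(p)$ at the corresponding maximal ideal. This is a faithfully flat local extension in which $p$ has a unit root $\varepsilon$.

Write $p=(t-\varepsilon)p_1$. The coefficient of $t^i$ in $p_1$ is $b_i'\rho_{i+1}\cdots\rho_{d-1}$, where
\[
b_i'=-\sum_{j\le i}b_j\,\rho_{j+1}\cdots\rho_i\,\varepsilon^{j-i-1}.
\]
Here $b_{d-1}'=1$ because $p_1$ is monic, and $b_0'$ is a unit. If $q_i\in\mathfrak m$, then $\rho_i\in\mathfrak m$, so $b_i'$ is congruent to $-b_i/\varepsilon$ and is a unit. The induction hypothesis applies to $p_1$.
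\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The closed point of $\Spec\cO$ maps to the stratum of $T$ belonging to some cone. Choose $\lambda$ in the relative interior of that cone. One of our monomials $\mu$ defines an element of $\cO$ if $\lambda(\mu)\ge0$, and this element lies in $\mathfrak m$ if $\lambda(\mu)>0$.

Label the point $(2^\ell-1,\lambda(u_\ell^D))$ by the monomial $u_\ell^D$, and the point $(m,0)$ by $1$. The lower convex hull of these points is a non-increasing polygon over $[0,m]$. If $i<i'$ are consecutive corners, with labels $\gamma$ and $\gamma'$, put
\[
\rho_{i+1}=\dots=\rho_{i'}=(\gamma/\gamma')^{1/(i'-i)} .
\]
This is a Laurent monomial, since $i'-i$ divides $D$. By convexity, the $\rho_i$ lie in $\cO$, and $q_i=\rho_i/\rho_{i+1}$ lies in $\mathfrak m$ at an interior corner and equals $1$ elsewhere.

Put $\gamma_i=\rho_{i+1}\cdots\rho_m$. At a corner, including the two end points, $\gamma_i$ is the label, which is the coefficient of $t^i$ in $\hat f$. All labelled points lie on or above the polygon, so $\gamma_i$ divides $v_\ell$ whenever $2^\ell-1\le i$. By \eqref{eq:lazard}, $\gamma_i$ divides $c_i$ for all $i<m$. Thus Lemma \ref{lem:newton} applies to $\hat f$. After a faithfully flat extension of $\cO$, we may assume that
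\[
\hat f=\prod_\alpha(t-\alpha),
\]
with roots $\alpha$, counted with multiplicity, which are totally ordered by divisibility.

Put $P=\cO[t]/(t^m,\hat f)$. By Proposition \ref{prop:relations}(1), the rule $t^{j-1}\mapsto y_j$ defines an $\cO$-linear map $\iota\colon P\to M\otimes_L\cO$. Let $\delta_\alpha=\hat f/(t-\alpha)$. In $P$ we have $t\delta_\alpha=\alpha\delta_\alpha$, and therefore
\begin{equation}\label{eq:kill}
\alpha^m\delta_\alpha=0 .
\end{equation}
The $2$-series multiplies the invariant differential of the formal group law by $2$. So the derivative $[2]'(t)$ is $2$ times a unit of $L[[t]]$. This derivative is congruent to $\hat f+t\hat f'$ modulo $t^m$. Hence there is a polynomial $\omega$ such that $2=\omega(t)\,t\hat f'(t)$ in $P$. Since $\hat f'=\sum_\alpha\delta_\alpha$, multiplying by $t^{j-1}$ and applying $\iota$ gives
\[
2y_j=\sum_\alpha\omega(\alpha)\,\alpha^j\,\iota(\delta_\alpha).
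\]

The product \eqref{eq:product} is therefore a sum of multiples of elements
\[
\alpha_1^{j_1}\cdots\alpha_k^{j_k}\ \iota(\delta_{\alpha_1})\cdots\iota(\delta_{\alpha_k}).
\]
In each such element, one root $\alpha_i$ divides all the others. The scalar is then divisible by $\alpha_i^m$, and the element is zero by \eqref{eq:kill}.
\end{proof}

\section{Descent from the blow-up}\label{sect:descent}

Let $\mathcal C$ be the stable $\infty$-category of local systems of $MU$-modules on $G$, with fibrewise tensor product and unit $\one$. We omit even suspensions from the notation. An element of $M$ is then a map $\one\to\one$.

A \emph{tower} in $\mathcal C$ is a sequence $\mathcal U^0\leftarrow\mathcal U^1\leftarrow\cdots$. Towers are multiplied by the rule
\[
(\mathcal U\otimes\mathcal V)^k=\colim_{i+i'\ge k}\mathcal U^i\otimes\mathcal V^{i'} .
\]
For odd $j\le m$, let $\mathcal Z_j$ be the tower $\one\leftarrow\one\leftarrow\cdots$ in which every map is $z_j$. Put $\mathcal Z=\bigotimes_j\mathcal Z_j$. Then $\mathcal Z^0=\one$, and $\mathcal Z^k$ plays the role of the $k$-th power of the ideal generated by the $z_j$.

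\begin{prop}\label{prop:descent}
The map $\mathcal Z^c\to\one$ is null for $c=g+3$.
\end{prop}

Let $E$ be periodic complex cobordism. It is an $E_\infty$-algebra over $MU$ with $\pi_0E=L$ and $E^0(G)=M$. Let $E[u]$ be the $E_\infty$-ring $E\wedge(\mathbb N^{g+1})_+$.

\begin{lem}\label{lem:cech}
There are an affine open cover $U_1,\dots,U_c$ of $T$ and $E_\infty$-algebras $R_a$ over $E[u]$, with $\pi_*R_a=\pi_*E\otimes\cO_T(U_a)$, which have the following property. If $I_a$ is the fibre of $E[u]\to R_a$, then the map
\[
I_1\otimes_{E[u]}\cdots\otimes_{E[u]}I_c\longrightarrow E[u]
\]
is null.
\end{lem}

\begin{proof}
The normalised Rees algebra of a monomial ideal is the ring $\Z[\Sigma]$ of a graded commutative monoid. So $T=\operatorname{Proj}\Z[\Sigma]$, and the part of degree zero of $\Z[\Sigma]$ is $\Z[u]$.

The scheme $T$ has dimension $g+2$. By graded prime avoidance, choose homogeneous elements $s_1,\dots,s_c$ of positive degree, each of which vanishes on no component of the common zero set of its predecessors. They have no common zero, so the affine open sets $U_a=\{s_a\ne0\}$ cover $T$.

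The fan of $T$ subdivides the orthant, so $H^0(T,\cO_T)=\Z[u]$ and the higher cohomology vanishes \cite[\S3.5]{Fulton}. The proof given there, one character at a time, is valid over $\Z$. Thus the \v Cech complex of our cover is a finite resolution of $\Z[u]$ by torsion-free groups.

For a non-empty subset $\sigma\subset\{1,\dots,c\}$, invert the $s_a$ with $a\in\sigma$ in the graded $E_\infty$-ring $E\wedge\Sigma_+$, and let $R_\sigma$ be the part of degree zero. Put $R_\emptyset=E[u]$. By the preceding paragraph, the cube $\sigma\mapsto R_\sigma$ has total fibre zero. It receives a map from the cube $\sigma\mapsto\bigotimes_{a\in\sigma}R_a$, and this map is the identity at the empty set. The total fibre of the latter cube is $\bigotimes_aI_a$. Its map to $E[u]$ therefore factors through zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Let $Q$ be the tensor product over $E[u]$ of the cofibres of the elements $u_\ell^D-v_\ell$. Each of these elements acts as zero on its own cofibre, because the obstruction lies in $\pi_1$ of that cofibre, which is zero. So each acts as zero on $Q$. Also, $\pi_*Q$ is free over $\pi_*E$ on the monomials with exponents less than $D$. Hence $MU$ is a retract of $Q$ as an $MU$-module. It suffices to show that $\mathcal Z^c\otimes Q\to Q$ is null.

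Fix $a$, and put $Q_a=R_a\otimes_{E[u]}Q$. By Lemma \ref{lem:frobenius} and Proposition \ref{prop:local}, the image of $z_j$ in $M\otimes_L\pi_0R_a$ lies in the ideal generated by the $u_\ell^D-v_\ell$. So $z_j$ acts as zero on the constant local system $Q_a$. In other words, all transition maps of $\mathcal Z_j\otimes Q_a$ are null.

Let $\mathcal D_i$ be the tower which is $\one$ in position $i$ and zero elsewhere. A tower with null transition maps is the sum of its terms, so
\[
\mathcal Z_j\otimes Q_a\simeq\bigoplus_{i\ge0}\mathcal D_i\otimes Q_a .
\]
We make this substitution for one $j$ after another. It shows that $\mathcal Z\otimes Q_a$ is a sum of products of towers $\mathcal D_i$, tensored with $Q_a$. The tower $\mathcal D_0$ is the unit. For $i\ge1$ and any tower $\mathcal U$, the $k$-th term of $\mathcal D_i\otimes\mathcal U$ is $\mathcal U^{k-i}/\mathcal U^{k-i+1}$ if $k\ge i$, and zero otherwise, and its transition maps are null. Hence all transition maps of $\mathcal Z\otimes Q_a$ are null as maps of local systems of $E[u]$-modules.

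In particular, $\mathcal Z^a\otimes Q\to\mathcal Z^{a-1}\otimes Q$ lifts to $(\mathcal Z^{a-1}\otimes Q)\otimes_{E[u]}I_a$. Composing these lifts for $a=1,\dots,c$, we factor $\mathcal Z^c\otimes Q\to Q$ through
\[
Q\otimes_{E[u]}I_1\otimes_{E[u]}\cdots\otimes_{E[u]}I_c\longrightarrow Q .
\]
This map is null by Lemma \ref{lem:cech}.
\end{proof}

\section{Bar spectral sequence}\label{sect:bar}

Put $A=MU\wedge\Pi\in\mathcal C$, and from now on write $J$ and $\theta$ for $MU\wedge J$ and $MU\wedge\theta$. Passing to the fibre at the base point identifies $\mathcal C$ with the category of modules over $MU\wedge\Omega G_+$. The object $A$ is the free module of rank one. We write $\pi_*$ for the homotopy groups of the fibre, and put $A_*=MU_*(\Omega G)$.

By Bott \cite{Bott}, $H_*(\Omega G;\Z)$ is torsion-free and concentrated in even degrees. So $A_*$ is commutative and is free over $MU_*$, with $A_0=\Z[\Z/2]$. Its simple graded modules, up to shift, are the trivial modules $\F_p$ and, for odd $p$, the sign modules.

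Let $F=(\cdots\to F_s\to F_{s+1}\to\cdots)$ be a filtered object of $\mathcal C$, with colimit $|F|$. We call $F$ \emph{cellular} if $F_s=0$ for $s\ll0$ and each $F_s/F_{s-1}$ is a free $A$-module which is bounded below and of finite type. It then has a chain complex $C(F)$ of free $A_*$-modules, with $C_s(F)=\pi_{*+s}(F_s/F_{s-1})$.

Put $F(w)_s=F_{s+w}$. For a map $\phi\colon F\to F'$, let $\cone(\phi)$ be the cofibre of the composite $F(-1)\to F\to F'$. The chain complex of $\cone(\phi)$ is the mapping cone of $C(\phi)$. A tensor product of cellular objects is cellular, and its chain complex is the tensor product of their chain complexes over $MU_*$.

\begin{lem}\label{lem:length}
Let $F$ be cellular, with $F_s=0$ for $s<-W$, where $W\ge0$. Suppose that, for all $s>r$ and all simple graded $A_*$-modules $k$,
\[
H_s(C(F))=0,\qquad H^s\Hom_{A_*}(C(F),k)=0 .
\]
If $\one$ is a retract of $|F|$, then $\cat(G;MU)\le W+r$.
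\end{lem}

\begin{proof}
The class $\theta^{W+r+1}$ lies in a finitely generated abelian group, so we may localise at a prime. Then $A_*$ is a product of at most two graded local rings.

Let $Z$ be the cokernel of $C_{r+1}(F)\to C_r(F)$. The complex $C_{\ge r}(F)$ is a free resolution of $Z$, so $\Ext^1_{A_*}(Z,k)=0$ for all simple $k$. By the graded Nakayama lemma, $Z$ is projective. Hence the image $Z'$ of $C_{r+1}(F)$ is a direct summand of $C_r(F)$.

The spectral sequence of the filtered object $F/F_r$ shows that $\pi_*(|F|/F_r)$ is a shift of $Z'$. The boundary map
\[
\partial\colon|F|/F_r\longrightarrow\Sigma(F_r/F_{r-1})
\]
induces the inclusion $Z'\subset C_r(F)$. Its target is free, so it has a left inverse. The composite of $\partial$ with $|F|\to|F|/F_r$ is null. Therefore $|F|\to|F|/F_r$ is null, and $\one$ is a retract of $F_r$.

The object $F_r$ has $W+r+1$ free layers. The map $\theta^{W+r+1}$ is a composite of $W+r+1$ maps $J^i\to J^{i+1}$. Each of these is zero on $\pi_*$, and so annihilates every map from a free module. By induction on the layers, $\theta^{W+r+1}$ annihilates every map $F_r\to\one$. Hence it is null.
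\end{proof}

The \emph{bar filtration} $B$ of $\one$ is defined by letting $B_s$ be the fibre of $\theta^{s+1}$ for $s\ge0$, and $B_s=0$ for $s<0$. Here the maps $J^s\to J^{s+1}$ insert $\theta$ on the left. We have $B_s/B_{s-1}=A\otimes J^s$ and $|B|=\one$. Thus $B$ is cellular, and $C(B)$ is the bar resolution of $MU_*$. Mapping $B$ to $H\F_p$ gives the multiplicative bar spectral sequence
\[
E_2=H^*\Hom_{A_*}(C(B),\F_p)=\Ext_{H_*(\Omega G;\F_p)}(\F_p,\F_p)\ \Longrightarrow\ H^*(G;\F_p).
\]

For odd $p$, the ring $H_*(\Omega_0G;\F_p)$ is polynomial on $r$ generators. So $E_2$ is an exterior algebra on $r$ classes of filtration $1$. With the sign module in place of $\F_p$, the $\Ext$ groups vanish.

For $p=2$, Bott's computation \cite{Bott} of the Pontryagin ring gives
\[
H_*(\Omega G;\F_2)\cong\Lambda(\sigma_{j-1}\mid j\text{ odd},\ j\le m)\otimes\F_2[\tau_1,\dots,\tau_r],
\]
where $\deg\sigma_{j-1}=j-1$ and $\deg\tau_i\ge m$. The factor $\Lambda(\sigma_0)$ is the group ring of $\pi_1G$. For $n=9$ the remaining factors are $\Lambda(u_2)\otimes\F_2[u_4,u_6,u_{10},u_{14}]$, as in \cite{IK}. Therefore
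\begin{equation}\label{eq:E2}
E_2=\F_2[\zeta_j\mid j\text{ odd},\ j\le m]\otimes\Lambda(\eta_1,\dots,\eta_r).
\end{equation}
All these generators have filtration $1$. The class $\zeta_j$ has total degree $j$, and the $\eta_i$ have total degree greater than $m$.

\begin{lem}\label{lem:lift}
For odd $j\le m$, the map $y_j\colon\one\to\one$ is the colimit of a filtered map $B(2)\to B$, which acts on \eqref{eq:E2} as multiplication by $\zeta_j^2$.
\end{lem}

\begin{proof}
The class $y_j$ has positive even degree. There is no non-zero map of this degree from $A$ to $\one$, since $MU$ is connective. There is none from $A\otimes J$ either, since $\pi_*J$ is free and concentrated in odd degrees. So $y_j$ vanishes on $B_1$, and $y_j=\phi\circ\theta^2$ for some $\phi\colon J^2\to\one$.

The maps $1\otimes\phi\colon J^{s+2}\to J^s$ commute with the insertions of $\theta$ on the left. On taking fibres, they give a filtered map $B(2)\to B$ with colimit $y_j$. It acts on $E_2$ as multiplication by the class $\chi\in E_2^2$ which represents the mod $2$ reduction of $y_j$ in filtration $2$.

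In total degrees at most $m$, the algebras \eqref{eq:cohomology} and \eqref{eq:E2} have the same dimensions. So $E_2=E_\infty$ in that range, and the indecomposable class $x_j$ is detected by $\zeta_j$. By Proposition \ref{prop:relations}(3), the reduction of $y_j$ equals $x_j^2$ modulo filtration $4$. No non-zero differential ends in filtration $2$, so $\chi=\zeta_j^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

We begin with the upper bound for $G=\SO(n)$. Throughout, $j$ runs over the odd integers with $1\le j\le m$. Put $w_j=4N_j$; the largest of these numbers is $w_1$. By Lemma \ref{lem:lift}, $z_j$ is the colimit of a filtered map $\tilde z_j\colon B(w_j)\to B$, which acts on \eqref{eq:E2} as multiplication by $\zeta_j^{w_j}$. Put
\[
K=\bigotimes_j\cone(\tilde z_j),\qquad W_0=\sum_j(w_j-1).
\]
Then $K$ is cellular, and $K_s=0$ for $s<-W_0$.

\begin{lem}\label{lem:koszul}
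$H_s(C(K))$ and $H^s\Hom_{A_*}(C(K),k)$ vanish for all $s>r$ and all simple graded $A_*$-modules $k$.
\end{lem}

\begin{proof}
The complex $C(K)$ is an iterated extension of resolutions of $MU_*$, each shifted downwards by a sum of some of the numbers $w_j-1$. This proves the first assertion. It also proves the second when $k$ has odd characteristic, since then $\Ext^s_{A_*}(MU_*,k)=0$ for $s>r$.

For $k=\F_2$, the elements $\zeta_j^{w_j}$ form a regular sequence in \eqref{eq:E2}. The long exact sequences of the successive cones give
\[
H^s\Hom_{A_*}(C(K),\F_2)\cong\bigl(E_2/(\zeta_j^{w_j})_j\bigr)^{s+W_0}.
\]
The quotient on the right vanishes in filtrations greater than $W_0+r$.
\end{proof}

We now lift the towers $\mathcal Z_j$ to filtered objects. For $k\ge0$, put
\[
\widetilde{\mathcal Z}_j^k=\cone\Bigl(\bigoplus_{i\ge k}B((i+1)w_j)\longrightarrow\bigoplus_{i\ge k}B(iw_j)\Bigr),
\]
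where the summand of index $i$ maps by $\tilde z_j$ to the summand of index $i$, and by $-1$ to that of index $i+1$. The inclusions of summands make $\widetilde{\mathcal Z}_j$ a tower.

On the colimit of the filtration, the relations identify the generator of index $i+1$ with $z_j$ times the generator of index $i$. Hence $|\widetilde{\mathcal Z}_j|\simeq\mathcal Z_j$. Moreover,
\[
\widetilde{\mathcal Z}_j^k/\widetilde{\mathcal Z}_j^{k+1}\simeq\cone(\tilde z_j)(kw_j),
\]
and the maps of the tower are split inclusions on the layers of the filtration.

Put $\widetilde{\mathcal Z}=\bigotimes_j\widetilde{\mathcal Z}_j$ and $F=\widetilde{\mathcal Z}^0/\widetilde{\mathcal Z}^c$, where $c=g+3$. Then $|F|$ is the cofibre of $\mathcal Z^c\to\one$. By Proposition \ref{prop:descent}, $\one$ is a retract of $|F|$.

The object $F$ is a finite iterated extension of the objects
\[
K\Bigl(\sum_jk_jw_j\Bigr),\qquad k_j\ge0,\quad\sum_jk_j<c,
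\]
and these extensions split on the layers. So $F$ is cellular, and $C(F)$ is an iterated extension of downward shifts of $C(K)$. By Lemma \ref{lem:koszul}, the hypotheses of Lemma \ref{lem:length} hold with $W=W_0+(c-1)w_1$. We conclude that
\begin{equation}\label{eq:bound}
\cat(\SO(n);MU)\le r+\sum_j(4N_j-1)+4(g+2)N_1 .
\end{equation}

Let $\nu(i)$ denote the exponent of $2$ in $i$. Then
\[
\sum_j(N_j-1)=\sum_{i=1}^m2^{\nu(i)}=m+\sum_{k=1}^g2^{k-1}\lfloor m/2^k\rfloor\le m+\tfrac12gm .
\]
There are at most $(m+1)/2$ indices $j$, and we have $N_1\le2m$ and $r\le m+1$. So the right side of \eqref{eq:bound} is at most $10gm+\frac{45}2m+\frac52$. Since $2m\le n-1$ and $g\le\log_2n-1$, this is at most $5n\log_2n+7n$.

Next consider $\Spin(n)$. The path fibration of $\SO(n)$ pulls back to two copies of the path fibration of $\Spin(n)$, and the fold map sends these to a single copy. Hence the class $\theta$ of $\Spin(n)$ factors through the pull-back of the class $\theta$ of $\SO(n)$. It follows that $\cat(\Spin(n);MU)\le\cat(\SO(n);MU)$.

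It remains to check the lower bounds. For both groups, Theorem \ref{thm:general}(1) shows that $\cupl(-;\F_2)\le\wgt(-;\F_2)\le\cat(-;MU)$. Put $g'=\lfloor\log_2(n-1)\rfloor$, so that $g'\ge\log_2n-1$. By \eqref{eq:cohomology},
\[
\cupl(\SO(n);\F_2)=\sum_{i=1}^{n-1}2^{\nu(i)}\ge n-1+\sum_{k=1}^{g'}\frac{n-2^k}2\ge\tfrac12ng' .
\]
The algebra $H^*(\Spin(n);\F_2)$ contains $H^*(\SO(n);\F_2)/(x_1)$ \cite{MT}, and $a_1\le2n$. So its cup-length is at least $\frac12ng'-2n\ge\frac12n\log_2n-3n$. This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
For $\mathbf{SU}(n)$ and $\mathbf{Sp}(n)$, the Pontryagin ring of the loop space is polynomial. The proof of Lemma \ref{lem:length}, applied to $B$ itself, then shows that $\cat(-;MU)$ is at most the rank, and the cup-length gives equality. Together with Theorem \ref{thm:main}, this determines the order of growth of $\cat(-;MU)$ for all the simply connected classical groups.
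\end{rem}

\section{Proof of Theorem \ref{thm:weights}}

Theorem \ref{thm:main} gives $\cat(G;MU)\le5n\log_2n+7n$ for both groups. The upper bounds in (1) and (2) now follow from Theorem \ref{thm:general}(1). The theory $H\F_2$ is complex oriented, and $\Mwgt(G;\F_2)\ge\cupl(G;\F_2)$. So the lower bound in Theorem \ref{thm:main} gives the second assertion of (1). A Lie group is parallelisable, hence stably complex, and (3) follows from Theorem \ref{thm:general}(2).

\end{document}
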